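\documentclass[11pt]{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\co}{\colon\,}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf P^{\circ}}
\newcommand{\cD}{\mathcal D}
\newcommand{\hh}{\widehat h}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Realizing rational portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical orbits of a postcritically finite rational map form a finite
weighted directed graph, its \emph{ramification portrait}. An abstract
portrait can fail to come from a rational map because its branch data are
not those of a branched cover, or because it has more short cycles than its
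degree allows. We prove that there is no other obstruction if the orbit of
each critical value runs for sixty steps without meeting a critical value or
merging with an orbit. This holds in every degree and for all branch data.
For an arbitrary portrait of degree $d$ we reduce the realization problem to
a subgraph of size $O(d)$, so each degree has only finitely many further
forbidden configurations. We also show that in large degree every portrait
with three critical values and realizable branch data comes from a rational
map.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $f\co\Chat\to\Chat$ be a rational map of degree $d\ge2$. Write $C_f$ for
its set of critical points and $P_f$ for the union of the forward orbits of
its critical values. When $P_f$ is finite, $f$ is \emph{postcritically
finite}. Its \emph{ramification portrait} is then the directed graph on
$C_f\cup P_f$ that has an edge from $z$ to $f(z)$, weighted by the local
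degree at $z$. For instance, $z\mapsto 1-1/z^2$ has the portrait
\[
\xymatrix{0\ar[r]^2&\infty\ar[r]^2&1\ar@/^1pc/[ll]}
\]
\smallskip

\noindent
where weights equal to $1$ are omitted. An \emph{abstract portrait} of degree
$d$ is a weighted directed graph that meets the evident degree and
Riemann--Hurwitz constraints (see Section~\ref{sec:prelim}). We write
$\tau(a)$ for the target of the edge that leaves the vertex $a$.

Floyd, Kim, Koch, Parry and Saenz \cite{FKKPS} proved that every abstract
polynomial portrait is the portrait of a polynomial. They showed by examples
that the corresponding statement for rational maps is false. They asked which
abstract portraits can be realized only topologically, that is, by a
postcritically finite branched cover of the sphere (a \emph{Thurston map})
but by no rational map. Their examples violate one of two necessary
conditions on an abstract portrait $\Gamma$ of degree $d$.
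\begin{itemize}
\item[(H)] The branch data of $\Gamma$ are those of a branched cover
$S^2\to S^2$.
\item[(C)] $\Gamma$ has at most $d+1$ cycles of length one and at most
$d(d-1)/2$ cycles of length two.
\end{itemize}
Condition (H) holds exactly when some Thurston map realizes $\Gamma$.
Deciding it is the Hurwitz problem, which involves no dynamics. Our main
result says that (H) and (C) are sufficient unless some critical orbit is
involved in a short relation. Call a vertex \emph{plain} if it is the target
of exactly one edge and that edge has weight $1$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an abstract portrait of degree $d\ge2$. Suppose that the
vertices $\tau(v),\tau^2(v),\dots,\tau^{60}(v)$ are plain for every critical
value $v$. Then $\Gamma$ is the portrait of a rational map if and only if it
satisfies {\rm(H)} and {\rm(C)}.
\end{thm}

\noindent
After these first steps the orbits are unrestricted. They may merge, pass
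through critical points, and end in cycles of any length. The portraits with
given branch data fall into finitely many families, parametrized by the
lengths of their paths of plain vertices. So the hypothesis holds for a
proportion tending to $1$ of those with at most $N$ vertices, as
$N\to\infty$. The number $60$ has not been optimized; the point is that it
depends on nothing.

The rational map can be taken to be $\phi\circ G\circ\psi$, where $G$ is any
prescribed branched cover with the branch data of $\Gamma$, and $\phi,\psi$
are orientation-preserving homeomorphisms. In prime degree, Song, Wen and
Zhang \cite{SWZ} have shown that (H) always holds, so (C) is then the only
condition in Theorem~\ref{thm:main}.

\smallskip
\noindent{\bf Portraits with short orbits.}
Some hypothesis is needed in Theorem~\ref{thm:main}. For every $d\ge3$ there
are portraits that satisfy (H) and (C) and have $d+1$ fixed critical
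vertices. They are excluded by the holomorphic fixed point formula
\cite[\S12]{Mil}. We show that all further obstructions are confined to a
small part of the portrait.

A \emph{run} is a maximal directed path of plain vertices. It is \emph{long}
if it has at least $60$ vertices. Delete from each long run all vertices
after the fourth. The \emph{core} of $\Gamma$ is the part of the remaining
graph that can be reached from the critical values. A rational map
\emph{realizes the core} if it has the branch data of $\Gamma$ and there are
distinct points, indexed by the vertices of the core, that have the
prescribed branching above them and map as the edges prescribe. Such a map
need not be postcritically finite.

\begin{thm}\label{thm:core}
An abstract portrait is the portrait of a rational map if and only if it
satisfies {\rm(C)} and its core is realized by a rational map.
\end{thm}

\noindent
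A core of degree $d$ has at most $240d$ vertices. There are thus finitely
many of them, and whether one is realized is a question about a system of
polynomial equations and inequations over $\mathbb Q$. This answers the
question of \cite{FKKPS} in the following form. \emph{For each $d$ there is a
finite, computable list of cores such that a portrait of degree $d$ is
realized only topologically if and only if it satisfies {\rm(H)} and either
violates {\rm(C)} or has its core on the list.}

For some branch data we can show that the list has no entries. The
\emph{ramification} $r(v)$ of a vertex $v$ is the sum of $e-1$ over the
weights $e$ of the edges with target $v$.

\begin{thm}\label{thm:short}
Let $\Gamma$ be an abstract portrait of degree $d$ with $k$ critical values.
Suppose that all but at most three of them have ramification at most $s$,
where $s\ge0$ and $d\ge10^6k^2(s+1)$. Then $\Gamma$ is the portrait of a
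rational map if and only if it satisfies {\rm(H)}.
\end{thm}

\noindent
In particular, only finitely many degrees contain a portrait with three
critical values that is realized only topologically. We do not determine the
lists in general, and the following question remains open.

\begin{quest}
Suppose that $d$ is large. Is every portrait of degree $d$ that satisfies (H)
and (C) and has at most $d$ fixed critical vertices the portrait of a
rational map?
\end{quest}

\noindent{\bf The method.}
The proof in \cite{FKKPS} builds a Thurston map without Levy cycles. That
approach is not available here. Rational maps have obstructions other than
Levy cycles, and we know nothing about the cover in (H) except that it
exists. Instead we impose the relations of $\Gamma$ one at a time, each on an
algebraic curve of maps that satisfy the earlier relations.

We show that the Euler characteristic of this curve (Section~\ref{sec:spaces})
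and the height of the family (Section~\ref{sec:heights}) are bounded by the
canonical height of one marked point, times a polynomial in $d$ and in the
number of marked points. The heights along the orbit of this point grow
exponentially. After boundedly many steps the Riemann--Hurwitz formula
therefore forces the orbit to hit any target that we choose. This gives
Theorems~\ref{thm:main} and \ref{thm:core} in Section~\ref{sec:core}. In
Section~\ref{sec:short} we replace Riemann--Hurwitz by the Milnor--Wood
inequality and prove Theorem~\ref{thm:short}.

\smallskip
\noindent{\bf Notes and references.}
Besides polynomial portraits, the critically fixed ones were studied in
\cite{CGNPP}. Saenz and Samji \cite{SS} classify the bicritical portraits
all of whose topological realizations are unobstructed. DeMarco, Koch and
McMullen \cite{DKM} realize arbitrary dynamics on the postcritical set, but
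with no control on the degree.

Many postcritically finite maps with long critical orbits are supplied by
bifurcation theory \cite{DF,BE}. The closest such result is that of Gauthier,
Okuyama and Vigny \cite{GOV1}, who count the maps with $2d-2$ superattracting
cycles as the periods tend to infinity. There the branching is simple, and
the periods must be large in terms of $d$. The idea of producing exact orbit
portraits one point at a time, from canonical heights and a diophantine
inequality over a function field, is due to Ghioca, Nguyen and Tucker
\cite{GNT}. Their thresholds depend on the family at each stage.

Lemma~\ref{lem:transverse}(1) is Epstein's transversality theorem, in the
setting of \cite{HK}. Proposition~\ref{prop:height} is a function field form
of Ingram's theorem that the critical height is a moduli height
\cite{Ing,GOV2}. We need its constant to be polynomial in $d$, so we give a
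direct proof. That proof is guided by the work of Favre and Rivera-Letelier
\cite{FR} on maps whose equilibrium measure lives on a segment.
Lemma~\ref{lem:MW} is a second main theorem with moving targets, as in
\cite{Yam}. It rests on Morita's observation \cite{Mor} that the Milnor--Wood
inequality applies to sections of surface bundles.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Abstract portraits.}
Consider a finite directed graph $\Gamma$ in which each vertex $a$ has one
outgoing edge, with target $\tau(a)$ and positive integer weight $\deg(a)$.
The vertex $a$ is \emph{critical} if $\deg(a)>1$, and then $\tau(a)$ is a
\emph{critical value}. The forward orbits of the critical values form the set
$P$ of \emph{postcritical} vertices. Following \cite{FKKPS}, we call $\Gamma$
an \emph{abstract portrait} of degree $d$ if
\begin{itemize}
\item each vertex is critical or postcritical,
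\item $\sum_a(\deg(a)-1)=2d-2$, and
\item the weights of the edges into any one vertex add up to at most $d$.
\end{itemize}
The weights of the edges into $b$, padded with $1$'s, form a partition
$\lambda(b)$ of $d$. These partitions are the \emph{branch data}.

Let $k\le2d-2$ be the number of critical values. A vertex of $P$ with no
preimage in $P$ is a critical value. Hence at most $k$ vertices of $P$ have
two or more preimages in $P$, and at most $2k$ vertices of $P$ are not plain.
Each run begins at the image of one of these. In particular the core has at
most $120k$ vertices. Note also that $\Gamma$ has at most $k$ cycles.

\smallskip
\noindent{\bf Partial portraits.}
A \emph{partial portrait} $\Pi$ of degree $d$ consists of finite sets
$A\subseteq B$, a map $\tau\co A\to B$, a weight $\deg(a)$ for each $a\in A$,
and a partition $\lambda(b)$ of $d$ for each $b\in B$. Put
$r(b)=d-\#\lambda(b)$. We require that $\sum_b r(b)=2d-2$, and that the
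weights of the edges into $b$ occur, with multiplicity, among the parts of
$\lambda(b)$. The vertices with $r(b)>0$ are the \emph{critical values}. The
vertices in $B\setminus A$ are the \emph{ends}. A vertex $x\in A$ is
\emph{initial} if $r(x)=0$ and $x\notin\tau(A)$.

A \emph{realization} of $\Pi$ is a rational map $f$ of degree $d$, together
with an inclusion $B\subset\Chat$, such that the local degrees over each
$b\in B$ are the parts of $\lambda(b)$, and each $a\in A$ maps to $\tau(a)$
with local degree $\deg(a)$. All critical values of $f$ then lie in $B$. The
realization is \emph{generic} if $f^i(y)\notin B$ for every end $y$ and every
$i\ge1$.

An abstract portrait $\Gamma$ gives a partial portrait with $A=B=P$, whose
realizations are the rational maps with portrait $\Gamma$. The core of
$\Gamma$ is a partial portrait whose ends are fourth vertices of long runs.

We call $\Pi$ \emph{regular} if one of the following holds.
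\begin{itemize}
\item[(R1)] For some critical value $v$, the vertices
$v,\tau(v),\dots,\tau^4(v)$ are defined and distinct.
\item[(R2)] We have $d\ge5$, and $r(b)\ge d/2-2$ for at most three vertices
$b$.
\end{itemize}
Both conditions persist when we add edges, or vertices with $r=0$.

\smallskip
\noindent{\bf Heights.}
Let $\overline C$ be a compact Riemann surface with function field $K$. A
point $z\in\mathbb P^1(K)$, which we call a \emph{section}, is a map
$\overline C\to\Chat$. Its \emph{height} $h(z)$ is the degree of this map.
Heights extend to $\mathbb P^1(\overline K)$ on dividing by the degree of a
field of definition. Two distinct sections $z,w$ meet $h(z)+h(w)$ times,
counted with multiplicity. For $f\in K(z)$ of degree $d\ge2$, the
\emph{canonical height} is $\hh(z)=\lim d^{-n}h(f^n(z))$. It satisfies
$\hh\circ f=d\,\hh$.

\smallskip
\noindent{\bf The Berkovich line.}
We recall what we need from \cite[Chapters 8--10]{BR}. Each $t\in\overline C$
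gives an absolute value $e^{-\operatorname{ord}_t}$ on $K$, with residue
field $\mathbb C$. Let $\bP$ be the Berkovich projective line at $t$. It is a
compact tree, and the set $\bH$ of its nonclassical points carries a path
metric. We write $d\xi$ for the length measure and $\gamma$ for the Gauss
point, which is the median of $0,1,\infty$. The place $t$ is usually left out
of the notation, and $\sum_t$ runs over all of $\overline C$.

A \emph{disk at} $\zeta\in\bH$ is a component of $\bP\setminus\{\zeta\}$. A
rational map $F$ induces a surjective \emph{tangent map} from the disks at
$\zeta$ to the disks at $F(\zeta)$, and the image of a disk contains its
image under the tangent map. If there are more than two disks at $\zeta$,
then the tangent map is a complex rational map of degree $\deg_\zeta F$. If
$D$ is a disk at $\eta$, then each component $U$ of $F^{-1}(D)$ has its
boundary in $F^{-1}(\eta)$. If the boundary is one point, then $U$ is a disk,
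and the degree of $F\co U\to D$ is the local degree of the tangent map at
$U$.

Let $(z|w)_\zeta$ be the length of $[\zeta,z]\cap[\zeta,w]$. For sections,
$(z|w)_\gamma$ is the multiplicity with which they meet at $t$. Given a
measure $\nu$ and a root $\zeta$, let $m_\nu(\xi)$ be the mass of
$\{w:\xi\in[\zeta,w]\}$, and put
\[
u^\nu_\zeta(z)=\int(z|w)_\zeta\,d\nu(w)=\int_{[\zeta,z]}m_\nu\,d\xi .
\]
Let $\mu$ be the equilibrium measure of $f$ on $\bP$, and write $u_\zeta$ for
$u^\mu_\zeta$. This function is continuous and bounded. For all but finitely
many $t$ we have $\mu=\delta_\gamma$. The \emph{Green function}
\begin{equation}\label{eq:green}
g(z,w)=(z|w)_\zeta-u_\zeta(z)-u_\zeta(w)+\int u_\zeta\,d\mu
\end{equation}
does not depend on $\zeta$ and is lower semicontinuous on $\bP\times\bP$. It
has two properties that we use. First, distinct sections $z,w$ satisfy
\begin{equation}\label{eq:global}
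\sum_t g(z,w)=\hh(z)+\hh(w).
\end{equation}
Second, let $F=f^j$, $N=d^j$ and $\nu=F^*\delta_\eta/N$, where $\eta\in\bH$.
Then
\begin{equation}\label{eq:invariance}
\int g(z,w)\,d\nu(w)=\frac1N\,g(F(z),\eta).
\end{equation}
Expanding both sides with \eqref{eq:green} gives, for every $\zeta\in\bH$,
\begin{equation}\label{eq:pullback}
u_\zeta(z)=u^\nu_\zeta(z)+\frac1N\bigl(u_\eta(F(z))-u_\eta(F(\zeta))\bigr).
\end{equation}

\section{Spaces of realizations}\label{sec:spaces}

Let $\Pi$ be a partial portrait with $|A|\ge3$ and $|B|=n$. Choose three
elements of $A$ and name them $0,1,\infty$. Let $W$ be the set of tuples
$(f,(x_a)_{a\in A},(y_b)_{b\in B})$ of the following kind. The $x_a$ are
distinct points of $\Chat$, and so are the $y_b$. We have $x_a=y_a=a$ for
$a=0,1,\infty$. The rational map $f$ has branching $\lambda(b)$ over $y_b$,
and it sends $x_a$ to $y_{\tau(a)}$ with local degree $\deg(a)$.

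This is a Hurwitz space. It is a smooth algebraic variety, and
$Y=(y_b)\co W\to\mathcal M_{0,B}$ is a finite covering map \cite{Koch,Ram}.
The normalized realizations of $\Pi$ form the subvariety
\[
\cD=\{x_a=y_a\text{ for all }a\in A\}\subseteq W .
\]

\begin{lemma}\label{lem:transverse}
Suppose that $\Pi$ is regular.
\begin{enumerate}
\item The forms $dx_a-dy_a$, for $a\in A\setminus\{0,1,\infty\}$, are
linearly independent at each point of $\cD$. Hence $\cD$ is smooth, and its
dimension is the number of ends.
\item The nongeneric realizations lie in a countable union of subvarieties of
$\cD$ of smaller dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
The cotangent space to $\mathcal M_{0,A}$ consists of the quadratic
differentials $q$ with at most simple poles, all in $A$. The coderivative of
$(x_a)$ is $f_*$, and that of $(y_a)_{a\in A}$ is inclusion \cite[\S3]{DH}.
So if (1) fails, then $f_*q=q$ for some $q\ne0$. Equality in
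$\|f_*q\|_1\le\|q\|_1$ forces $f^*q=dq$, that is, $d$ times $q$. The set $Z$
of poles of $q$ therefore satisfies $f(Z)\subseteq Z$, and every noncritical
point of $f^{-1}(Z)$ lies in $Z$. Thus
\[
2d-2\ge\sum_{z\in Z}r(z)\ge(d-1)|Z|/2 .
\]
Since $|Z|\ge4$, we get $|Z|=4$, and $Z$ contains every critical value. This
contradicts (R1). Each $z\in Z$ has at most four noncritical preimages, so
$r(z)\ge(d-4)/2$. This contradicts (R2).

For (2), suppose that $y$ is an end and that $i\ge1$ is least with
$f^i(y)\in B$. Then $y,f(y),\dots,f^{i-1}(y)$ are distinct, and $f$ realizes
a regular partial portrait that extends $\Pi$ and has one end fewer. There
are countably many such extensions, and (1) applies to each.
\end{proof}

Suppose that $\Pi$ is regular and has $e\ge1$ ends. On a component of $\cD$,
choose $e-1$ of the functions $y_b$ whose differentials are generically
independent. A \emph{slice} is a component $C$ of a fiber of these functions,
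along which their differentials are independent on $\cD$. It is a smooth
closed curve in $W$. By generic smoothness and Baire's theorem, some slice
contains a generic realization. Let $\overline C$ be the smooth completion of
$C$. We regard $f$ as defined over the function field of $\overline C$, and
we identify $b\in B$ with the section $y_b$.

\begin{lemma}\label{lem:euler}
Every slice satisfies $-\chi(C)\le(n-3)\sum_{b\in B}h(b)$.
\end{lemma}

\begin{proof}
The map $Y$ extends to $\overline C\to\overline{\mathcal M}_{0,B}$. Because
$Y$ is proper, each point of $S=\overline C\setminus C$ goes to the boundary.
Let $\mathcal E$ be the pullback to $\overline C$ of the logarithmic
cotangent bundle of $\overline{\mathcal M}_{0,B}$. Restriction of forms gives
a map $\mathcal E\to K_{\overline C}(S)$. It is onto over $C$ because $Y|_C$
is an immersion. It is onto over $S$ because the logarithmic derivative of a
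boundary equation has nonzero residue there. Let $\mathcal N$ be its kernel,
which has rank $n-4$.

If $\varphi$ is a nowhere vanishing regular function on $W$, then
$d\log\varphi$ defines a holomorphic section of $\mathcal E$ on all of
$\overline C$. Indeed, near a boundary point take coordinates in which the
boundary is $t_1\cdots t_j=0$. A substitution $t_i=s_i^N$ trivializes the
covering $Y$. It turns $\varphi$ into a Laurent monomial in the $s_i$ times a
holomorphic unit. So $d\log\varphi$ has bounded coefficients in a logarithmic
frame.

Apply this to the $|A|-3$ functions $x_a/y_a$ and to the $e-1$ functions that
define the slice. We obtain $n-4$ holomorphic sections of $\mathcal N$, and
they are independent over $C$. Hence $\deg\mathcal N\ge0$, and
$-\chi(C)\le\deg\mathcal E$.

The boundary divisors correspond to the subsets $I\subset B$ that have
$|I|\ge2$ and contain at most one of $0,1,\infty$. Let $\delta_I\ge0$ be the
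degree on $\overline C$ of the divisor along which the points of $I$ collide.
Summing the number of meetings over all pairs in $B$, and then over the pairs
that contain $\infty$, gives
\[
\sum_I\binom{|I|}2\delta_I=(n-1)\sum_bh(b),\qquad
\sum_{I\ni\infty}(|I|-1)\delta_I=\sum_bh(b).
\]
As a logarithmic top form, $\bigwedge_{b\ne0,1,\infty}dy_b$ has order $|I|-1$
along this divisor if $\infty\notin I$, and order $1-|I|$ if $\infty\in I$.
Therefore
\[
\deg\mathcal E=\sum_I(|I|-1)\delta_I-2\sum_bh(b)\le(n-3)\sum_bh(b).\qedhere
\]
\end{proof}

\section{Comparing heights}\label{sec:heights}

The goal of this section is the following estimate.

\begin{prop}\label{prop:height}
Let $f\in K(z)$ have degree $d\ge2$, and suppose that $f(v)\ne f^3(v)$ for
some critical value $v$. If $\hh\le H$ at $0,1,\infty$ and at every critical
value, then
\[
|\hh(z)-h(z)|\le2^{15}d^6H\qquad\text{for all }z\in\mathbb P^1(\overline K).
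\]
\end{prop}

\noindent
The idea is as follows. At each place, either the support of $\mu$ branches,
or it is close to a segment. Branching is paid for by the heights of the
critical points. If the support is close to a segment, then the critical
orbits stay near its two endpoints. In that case $f(v)$ and $f^3(v)$ lie near
the same endpoint, and this is paid for by \eqref{eq:global}.

We begin with three identities. For $F\in K(z)$, let $h(F)$ be the height of
its vector of coefficients. Let $R(F)=\sum_ch(F(c))$, where $c$ runs over the
critical points with multiplicity.

\begin{lemma}\label{lem:disc}
Let $F$ have degree $N\ge2$. Put $\nu=F^*\delta_\gamma/N$, and take $\gamma$
as root. Then
\[
N\sum_t\int m_\nu\,d\xi=2h(F)+R(F),\qquad N\sum_t\int m_\nu^2\,d\xi=2h(F),
\]
and every section $z$ satisfies
$h(F(z))=h(F)+Nh(z)-N\sum_tu^\nu_\gamma(z)$.
\end{lemma}

\begin{proof}
Write $F=[F_0:F_1]$ with coprime binary forms. Fix $t$, and let $\|\cdot\|$
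denote the largest absolute value of a coefficient. Choose general
$\alpha,\alpha'\in\mathbb C$, and let $z_i$ and $z_i'$ be the roots of
$F_0-\alpha F_1$ and $F_0-\alpha'F_1$. Tangent maps are separable. So these
$2N$ roots lie in $2N$ distinct disks at the points of $F^{-1}(\gamma)$, and
the disks avoid any given finite set. Each $\zeta\in F^{-1}(\gamma)$ accounts
for $\deg_\zeta F$ of the $z_i$ and as many of the $z_i'$. Hence
\[
\sum_{i\ne j}(z_i|z_j)_\gamma=\int Nm_\nu(Nm_\nu-1)\,d\xi,\qquad
\sum_{i,j}(z_i|z_j')_\gamma=\int N^2m_\nu^2\,d\xi,
\]
and $\sum_i(z|z_i)_\gamma=Nu^\nu_\gamma(z)$. Let $\Delta$ be the discriminant
of $F_0-\alpha F_1$, regarded as a polynomial in $\alpha$. Let $Z\in K^2$ be
a lift of $z$. Factoring the forms gives
\begin{align*}
\log\|\Delta\|&=(2N-2)\log\|F\|-\int Nm_\nu(Nm_\nu-1)\,d\xi,\\
\log|\operatorname{Res}(F_0,F_1)|&=2N\log\|F\|-\int N^2m_\nu^2\,d\xi,\\
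\log\|F(Z)\|&=\log\|F\|+N\log\|Z\|-Nu^\nu_\gamma(z).
\end{align*}
The zeros of $\Delta$ are the finite critical values, with multiplicity. So
the left sides sum over $t$ to $R(F)$, $0$ and $h(F(z))$. The lemma follows.
\end{proof}

Now fix $f$ and a place $t$. The \emph{depth} of a disk $D$ at $\zeta$ is
$\theta(D)=\sup_Du_\zeta$. It increases with $D$. Let $\epsilon=\epsilon_t$
be the supremum of $\min_i\theta(D_i)$ over all triples of pairwise disjoint
disks. Three disjoint disks lie in three distinct disks at a common point, so
it is enough to consider triples of that kind.

\begin{lemma}\label{lem:disks}
Let $F=f^j$ and $N=d^j$, and let $\eta\in\bH$.
\begin{enumerate}
\item If a tangent map of $F$ sends the disk $D'$ to the disk $D$, then
$\theta(D')\ge\theta(D)/N$.
\item If $\epsilon'<\epsilon$, then there are $N+2$ disjoint disks of depth
greater than $\epsilon'/N$.
\item If two distinct disks $D_0,D_1$ at $\eta$ have depth greater than
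$N\epsilon$, then every critical value of $F$ lies in $D_0\cup D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $D'$ be a disk at $\zeta$ and put $\eta=F(\zeta)$. By
\eqref{eq:pullback} we have $u_\zeta\ge(u_\eta\circ F)/N$, and
$F(D')\supseteq D$.

For (2), take three disks at a point $\eta$, each of depth greater than
$\epsilon'$. Let $\zeta_1,\dots,\zeta_p$ be the preimages of $\eta$. By
Riemann--Hurwitz, at least $\deg_{\zeta_i}F+2$ disks at $\zeta_i$ go to one
of these three under the tangent map. This gives $N+2p$ disks. The valences
of the $\zeta_i$ in their convex hull add up to at most $2p-2$, so at most
$2p-2$ of our disks contain another preimage of $\eta$. The rest are pairwise
disjoint, and (1) applies to them.

For (3), suppose that a critical value $F(c)$ lies in a third disk $D$ at
$\eta$. Let $U$ be the component of $F^{-1}(D)$ that contains $c$. If $U$ is
a disk at a point $\zeta$, then the tangent map at $\zeta$ is ramified over
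$D$. By Riemann--Hurwitz, at least three disks at $\zeta$ lie over $D_0$ and
$D_1$. Otherwise $U$ has two boundary points. Each carries a disk over $D_0$
and a disk over $D_1$. These four disks miss $U$ and are disjoint. In either
case (1) gives three disjoint disks of depth greater than $\epsilon$, which
is impossible.
\end{proof}

\begin{lemma}\label{lem:branching}
We have $\sum_t\epsilon_t\le2\sum_c\hh(c)$, where $c$ runs over the critical
points of $f$ with multiplicity.
\end{lemma}

\begin{proof}
Fix $t$ and $0<\epsilon'<\epsilon_t$. Put $M=\sup u_\gamma$ and
$\nu=d^{-n}(f^n)^*\delta_\gamma$, and take $\gamma$ as root. By
\eqref{eq:pullback}, the function $u_\gamma-u^\nu_\gamma$ has oscillation at
most $Md^{-n}$.

Give the convex hull of $\gamma$ and $f^{-n}(\gamma)$ the length element
$m_\nu\,d\xi$. Define the \emph{level} of a point of this finite tree to be
its greatest distance to a point beyond it. The total length of the tree is
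the integral over $\sigma>0$ of the number of points of level $\sigma$.

By Lemma~\ref{lem:disks}(2), for each $j\ge0$ there are $d^j$ disjoint disks
that avoid $\gamma$ and have depth greater than $\epsilon'd^{-j}$. Each of
them contains a point of every positive level below
$\epsilon'd^{-j}-Md^{-n}$. So each $j$ with $\epsilon'd^{-j-1}\ge Md^{-n}$
contributes at least $d^j(\epsilon'd^{-j}-\epsilon'd^{-j-1})\ge\epsilon'/2$
to the total length. There are $n-O(1)$ such $j$. Also
$\int m_\nu^2\,d\xi=\int u^\nu_\gamma\,d\nu\le2M$. Hence
\[
\liminf_{n\to\infty}\frac1n\int m_\nu(1-m_\nu)\,d\xi\ge\frac{\epsilon_t}2 .
\]
The integrals on the left are nonnegative at every place. By
Lemma~\ref{lem:disc} and the chain rule, their sum over $t$ is
\[
d^{-n}R(f^n)=\sum_{i=1}^n\sum_cd^{-i}h(f^i(c))=n\sum_c\hh(c)+O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
At each place there is a point $o\in\bH$ such that $\Theta=\sup u_o$
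satisfies
\[
\Theta\le12d\,\bigl(g(f(v),f^3(v))+49d^5\epsilon\bigr)
\]
for every critical value $v$ of $f$.
\end{lemma}

\begin{proof}
Let $(z_0,z_1)$ minimize $g$ on $\bP\times\bP$. By the intermediate value
theorem there is a point $o\in[z_0,z_1]\cap\bH$ with $u_o(z_0)=u_o(z_1)$. Any
$z$ has $(z|z_i)_o=0$ for some $i$, and then $g(z,z_i)\ge g(z_0,z_1)$ gives
$u_o(z)\le u_o(z_0)$. Thus $\Theta=u_o(z_0)=u_o(z_1)$. By \eqref{eq:green},
\begin{equation}\label{eq:lower}
g(z,w)\ge(z|w)_o-2\Theta .
\end{equation}

We claim that
\begin{equation}\label{eq:diagonal}
g(\zeta,\zeta)\ge\Theta/(6d)\qquad\text{for all }\zeta\in\bH .
\end{equation}
Take $\zeta$ as root and put $\nu=f^*\delta_\zeta/d$. On combinations
$\sigma$ of $\mu$, $\nu$ and $\delta_\zeta$ of total mass zero, the formula
$\|\sigma\|^2=\iint g\,d\sigma\,d\sigma=\int m_\sigma^2\,d\xi$ defines a
seminorm. We have $\|\delta_\zeta-\mu\|^2=g(\zeta,\zeta)$, and
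$\|\nu-\mu\|^2=g(\zeta,\zeta)/d$ by \eqref{eq:invariance}. Since $m_\nu$
takes values in $\frac1d\mathbb Z$, the triangle inequality gives
\[
3g(\zeta,\zeta)\ge\|\nu-\delta_\zeta\|^2=\int m_\nu^2\,d\xi
\ge\frac1d\sup u^\nu_\zeta\ge\frac1{2d}\sup u_\zeta .
\]
The last step is \eqref{eq:pullback}. One of the segments $[\zeta,z_i]$
contains $o$, so $\sup u_\zeta\ge\Theta$. This proves \eqref{eq:diagonal}.

If $\Theta\le24d^5\epsilon$, then the lemma follows from \eqref{eq:lower}. So
assume that $\delta=\Theta/(24d)$ is greater than $d^4\epsilon$. For $i=0,1$
choose $\zeta_i\in(o,z_i)$ with $u_o(\zeta_i)=\Theta-\delta$. Let $E_i$ be
the disk at $\zeta_i$ that contains $z_i$. Its depth is exactly $\delta$.

The points $v,f(v),f^2(v),f^3(v)$ are critical values of $f^4$. They lie in
$E_0\cup E_1$. Otherwise one of them would retract to a point $\eta$ of
$[\zeta_0,\zeta_1]$. The two disks at $\eta$ that contain $E_0$ and $E_1$
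would then contradict Lemma~\ref{lem:disks}(3).

Next, $o\notin f(E_i)$. Indeed, suppose that $w\in E_i$ and $f(w)=o$. Two
disks at $o$ have depth $\Theta$. By Lemma~\ref{lem:disks}(1), two disks at
$w$ have depth at least $\Theta/d>\delta$. One of them lies in $E_i$, which
is impossible.

So the connected set $f(E_i)$ meets at most one of $E_0$ and $E_1$. Hence the
indices of the disks that contain $v,f(v),f^2(v),f^3(v)$ follow an orbit of a
self-map $\phi$ of $\{0,1\}$. Every such map satisfies $\phi^3=\phi$.
Therefore $f(v)$ and $f^3(v)$ lie in the same disk $E_i$. By \eqref{eq:green}
and \eqref{eq:diagonal},
\[
g(f(v),f^3(v))\ge\dist(o,\zeta_i)-2\Theta+\int u_o\,d\mu
=g(\zeta_i,\zeta_i)-2\delta\ge\frac\Theta{12d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
A finite extension of $K$ multiplies all heights by the same factor, so we
may assume that $v$ and $z$ are sections. Each critical point has
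$\hh(c)\le H/d$. Hence $\sum_t\epsilon_t\le4H$ by Lemma~\ref{lem:branching}.
Summing Lemma~\ref{lem:local} over $t$ and using \eqref{eq:global}, we get
\[
\sum_t\Theta\le12d\,(d+d^3+196d^5)H\le2364\,d^6H .
\]
Since $\gamma$ is the median of $0,1,\infty$, we have
$\dist(o,\gamma)\le(0|1)_o+(0|\infty)_o+(1|\infty)_o$. By \eqref{eq:lower}
and \eqref{eq:global}, $\sum_t\dist(o,\gamma)\le6H+6\sum_t\Theta$. Also
$\sup u_\gamma\le\Theta+\dist(o,\gamma)$. Thus
\[
\Lambda_0:=\sum_t\sup u_\gamma\le7\sum_t\Theta+6H\le2^{15}d^6H .
\]
Finally, put $\varphi=\hh-h+\sum_tu_\gamma$. By \eqref{eq:green} and
\eqref{eq:global}, any two distinct sections satisfy
$\varphi(z)+\varphi(w)=\sum_t\int u_\gamma\,d\mu$. So $\varphi$ is constant,
with value in $[0,\Lambda_0]$, and $|\hh-h|\le\Lambda_0$.
\end{proof}

\section{Realizing a portrait from its core}\label{sec:core}

Here we prove Theorems~\ref{thm:core} and \ref{thm:main}. An example shows
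the plan. In the quadratic portrait below, each double arrow stands for a
path through a long run.
\[
\xymatrix@R=4pt{\ast\ar[r]^2&v_1\ar@{=>}[dr]\\
&&p\ar@{=>}[r]&q\ar@(ur,dr)\\
\ast\ar[r]^2&v_2\ar@{=>}[ur]}
\]
The core consists of $v_1$, $v_2$ and the first four images of each. We start
with a map that realizes it. We then mark a point $p$, its two preimages and
its first four images. We also mark a fixed point $q$ and its other preimage.
The result is a partial portrait with three ends and three initial vertices.
Its space of realizations has dimension three. We join the ends to the
initial vertices one at a time, losing a dimension each time. We cannot
choose the order of the joins, so at first we make all three runs equally
long. Afterwards we lengthen them one by one.

\begin{prop}\label{prop:join}
Let $\Pi$ be a realizable partial portrait that satisfies {\rm(R1)} and has
at least one end. Suppose that each end $y$ is assigned an initial vertex
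$x(y)$ and an integer $\ell(y)\ge56$ with $|B|\le4d(\ell(y)+5)$. Then for
some end $y$ the following partial portrait is realizable: add to $\Pi$ a
path of $\ell(y)$ edges of weight $1$ from $y$ to $x(y)$, through new
vertices with $r=0$.
\end{prop}

\begin{proof}
Let $C$ be a slice that contains a generic realization. Put $n=|B|$,
$H=\max_{b\in B}\hh(b)$ and $\Lambda=2^{15}d^6H$. By (R1) and
Proposition~\ref{prop:height}, we have $|\hh-h|\le\Lambda$. Some section
$b\in B$ is nonconstant, so $H>0$. Since $\hh(\tau(a))=d\,\hh(a)$, the
maximum $H$ is attained at an end $y$. Put $x=x(y)$ and $\ell=\ell(y)$.

Let $\Sigma$ be the set of $t\in C$ at which $f^i(b)=b'$ for some end $b$,
some $b'\in B$, and some $i$ with $1\le i\le\ell/2$. By genericity none of
these equations holds identically. Each has at most $(d^i+1)H+2\Lambda$
solutions. Hence
\[
|\Sigma|\le n^2(4d^{\ell/2}H+\ell\Lambda).
\]

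\smallskip
\noindent{\bf Solutions outside $\Sigma$ have the right portrait.}
Suppose that $f^\ell(y)=x$ at some $t\in C\setminus\Sigma$. We show that
$f^j(y)\notin B$ for $0<j<\ell$. If not, take the largest such $j$ with
$f^j(y)\in B$. If $f^j(y)\in A$, then $f^{j+1}(y)\in\tau(A)$. So $j+1=\ell$
and $x\in\tau(A)$, although $x$ is initial. Hence $f^j(y)$ is an end $b$, and
$f^{\ell-j}(b)=x$. One of $j$ and $\ell-j$ is at most $\ell/2$, so
$t\in\Sigma$, a contradiction.

The points $f^j(y)$ with $0<j<\ell$ are also distinct, since a repetition
would make the orbit reach $x$ before time $\ell$. Neither these points nor
$x$ are critical values, so all the new edges have weight $1$. Thus $t$
realizes the extended partial portrait.

\smallskip
\noindent{\bf There is a solution outside $\Sigma$.}
Suppose that there is none. Over $C\setminus\Sigma$ the point $x$ is neither
a critical value of $f$ nor the image of one. So it has $d^2\ge4$ distinct
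preimages under $f^2$. On a finite unramified cover of $C\setminus\Sigma$,
three of them are sections $x_1,x_2,x_3$, and $\hh(x_i)\le H$. The
cross-ratio $w$ of $f^{\ell-2}(y),x_1,x_2,x_3$ omits $0,1,\infty$ on this
cover. By the Riemann--Hurwitz formula and Lemma~\ref{lem:euler},
\[
h(w)\le-\chi(C\setminus\Sigma)\le n^2(H+\Lambda)+|\Sigma| .
\]
(Here $\chi(C)<0$, because a nonconstant $b\in B$ omits $0,1,\infty$ on $C$.)
Homogeneous coordinates for $f^{\ell-2}(y)$ are multilinear in those of
$w,x_1,x_2,x_3$. Hence
\[
d^{\ell-2}H\le\Lambda+h(w)+3(H+\Lambda)
\le n^2\bigl(4d^{\ell/2}H+(\ell+3)\Lambda\bigr).
\]
For $\ell\ge56$ we have $2^{15}(\ell+3)d^6\le d^{\ell/2}$. It follows that
$d^{\ell/2-2}\le5n^2\le80d^2(\ell+5)^2$, and so
$2^{\ell/2-4}\le80(\ell+5)^2$. This is false for every $\ell\ge56$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Both conditions are clearly necessary. Conversely, suppose that $\Gamma$
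satisfies (C) and that its core $\Pi_0$ is realized. If $\Gamma$ has no long
run, there is nothing to prove. Otherwise the orbit of some critical value
reaches an end of $\Pi_0$, after at least four steps. So $\Pi_0$ satisfies
(R1), and so does every partial portrait below.

We will use the following remark. In a generic realization, suppose that a
part of $\lambda(b)$ is not accounted for by the edges into $b$. Then $b$ has
a preimage of that local degree outside $A$. This preimage is not an end, by
genericity. So we may add it to $A$ as a new vertex.

\smallskip
\noindent{\bf Step 1: avoiding parabolic cycles.}
Start with a generic realization of $\Pi_0$. For each end $y$, add a new
preimage $x(y)$ of $y$. Apply Proposition~\ref{prop:join} repeatedly with
$\ell=56$ until no end is left. At each stage there are at most
$2k\cdot61\le4d(56+5)$ vertices, as required. The final map realizes $\Pi_0$
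and is postcritically finite. It therefore has no parabolic cycle.

Call a realization \emph{good} if it is generic and has no parabolic cycle.
The maps with a parabolic cycle form a countable union of subvarieties. So by
Lemma~\ref{lem:transverse}, any realization without parabolic cycles can be
perturbed to a good one. In particular, $\Pi_0$ has a good realization.

\smallskip
\noindent{\bf Step 2: marking the other short pieces.}
Let $\Pi_1$ be obtained from the postcritical part of $\Gamma$ by deleting
from each long run all vertices except the first four and the last. It
contains $\Pi_0$, and its other vertices have $r=0$. Each of them leads to
$\Pi_0$, to a new end, or to a cycle disjoint from $\Pi_0$. We add these
vertices to a good realization of $\Pi_0$, perturbing to a good realization
after each addition.

A new end can be any unmarked point. A new vertex whose image is already
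marked is supplied by the remark above. It remains to find the new cycles. A
map without parabolic cycles has $d+1$ fixed points and $d(d-1)/2$ cycles of
period two. For $j\ge3$ it has as many cycles of period $j$ as the full shift
on $d$ symbols. The words $a^{j-1}b$ and $ab^{j-1}$ with $a<b$ show that this
number is at least $d(d-1)\ge2d-2$. By (C), the map therefore has at least as
many cycles of each period as $\Gamma$ does. By genericity, every periodic
marked point lies on a cycle of the current partial portrait. So there is
always an unmarked cycle of the period that we need. Thus $\Pi_1$ is
realizable.

\smallskip
\noindent{\bf Step 3: joining.}
Assign to each end of $\Pi_1$ the last vertex of the same run, which is
initial. Apply Proposition~\ref{prop:join} repeatedly with $\ell=56$, as in
Step~1. We obtain a rational map whose portrait is $\Gamma$, except that
every long run has exactly $60$ vertices.

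\smallskip
\noindent{\bf Step 4: lengthening.}
Treat the long runs of $\Gamma$ in order of increasing length. Suppose that
the next one has $j$ vertices. In the portrait realized so far, delete the
vertices of this run other than the first four and the last. This gives a
realizable partial portrait with one end. No run has more than $j$ vertices
at this stage, so $|B|\le4d(j+1)$. Proposition~\ref{prop:join}, with
$\ell=j-4$, restores the run with its correct length. After the last run has
been treated, we have a rational map with portrait $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (H) and (C) are necessary. Assume that they hold. By hypothesis,
the core consists of the disjoint paths $v,\tau(v),\dots,\tau^4(v)$, one for
each critical value $v$. By (H) and the uniformization theorem, there is a
rational map $G$ with the branch data of $\Gamma$. After composing with
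M\"obius transformations, we may assume that $G(0)=0$ and that the critical
values of $G$ are finite and nonzero. Then $G'(0)\ne0$.

Put $f=\alpha G$, where $\alpha\ne0$ is small. The critical values of $f$ are
the points $\alpha v$, where $v$ is a critical value of $G$. For $0\le i\le4$
we have
\[
f^i(\alpha v)=\alpha^{i+1}G'(0)^i\,v\,(1+O(\alpha)).
\]
These points are distinct when $\alpha$ is small. So $f$ realizes the core,
and Theorem~\ref{thm:core} applies.
\end{proof}

Throughout the construction we changed the map only by composing with
M\"obius transformations and by moving it in connected families with constant
branch data. The final map therefore has the form $\phi\circ G\circ\psi$, as
claimed in the introduction.

\section{Portraits with short orbits}\label{sec:short}

To prove Theorem~\ref{thm:short} we must hit a target in a single step. This
requires an inequality that is sharp when there are many moving targets.

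\begin{lemma}\label{lem:MW}
Let $C$ be a smooth affine curve with $\chi(C)<0$. Let $S$ be a finite set of
sections that contains $0,1,\infty$, and let $y$ be another section. If all
of these sections are pairwise disjoint over $C$, then
\[
\sum_t\max_{b\in S}\,(y|b)_\gamma-2h(y)\le-\chi(C).
\]
\end{lemma}

\begin{proof}
For $t\in C$, take the universal cover of $\Chat\setminus S(t)$ based at
$y(t)$. Add its circle at infinity, and replace the base point by its circle
of tangent directions. This gives a bundle of closed annuli over $C$, whose
two boundary circle bundles are isomorphic. The inner one is the circle
bundle of $y^*T\Chat$. The outer one is flat, because mapping classes that
fix the base point act on the circle at infinity.

Let $t_0\in\overline C\setminus C$. Choose $b\in S$ for which
$e=(y|b)_\gamma$ is largest at $t_0$. Choose a coordinate $z$ in which all of
the sections are finite at $t_0$, and put $z'=(z-y)/(b-y)$. In the coordinate
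$z'$ we have $y=0$ and $b=1$. As $t\to t_0$, the points of $S$ have at least
two distinct limits in $\Chat$, and none of them is $0$.

Fix a smooth simple loop $\alpha$ based at $0$ that separates $1$ from the
other limits. The monodromy over a small circle about $t_0$ is represented by
a diffeomorphism that is the identity near $\alpha$. The path
$\alpha\alpha\alpha\cdots$ lifts to a ray in the universal cover. Its
endpoint at infinity is a flat section of the outer bundle over the small
circle. The ray itself is a homotopy from this section to a section of the
inner bundle that is constant in the coordinate $z'$. The vector
$\partial/\partial z'=(b-y)\,\partial/\partial z$ vanishes to order $e$ at
$t_0$, and $y^*T\Chat$ has degree $2h(y)$. So the Euler number $\mathsf e$ of
the flat bundle, relative to these flat sections, is the negative of the left
side of the inequality.

Let $C$ have genus $g_C$ and $p$ punctures. Lift each boundary holonomy to
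$\mathbb R$ so that it fixes the lifts of the flat section. The product of
these $p$ lifts and of $g_C$ commutators is translation by $\pm\mathsf e$.
Translation number vanishes on the $p$ lifts. It is additive up to an error
of $1$, and its absolute value on a commutator is at most $1$ \cite{Wood}.
Hence $|\mathsf e|\le2g_C+p-1=1-\chi(C)$. Applying this to connected
unramified covers of $C$ of large degree gives $|\mathsf e|\le-\chi(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Assume (H). Condition (C) holds because $\Gamma$ has at most $k$ cycles. By
Theorem~\ref{thm:core}, it suffices to realize the core. Let $A_0\subseteq B$
be its sets of vertices, and put $n=|B|\le120k$. Every critical value lies in
$A_0$. If $|A_0|=2$, then $\Gamma$ is the portrait of $z^d$ or $z^{-d}$.
Otherwise, give the names $0,1,\infty$ to three vertices of $A_0$ of largest
ramification. All other vertices have $r\le s$.

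For $\{0,1,\infty\}\subseteq A\subseteq A_0$, let $\Pi_A$ be the partial
portrait on $B$ that keeps only the edges leaving $A$. It satisfies (R2). If
$|A|=3$, then $\cD=W$, and this is nonempty by (H). So suppose that $\Pi_A$
is realizable and that $y\in A_0\setminus A$. We must show that
$\Pi_{A\cup\{y\}}$ is realizable.

\smallskip
\noindent{\bf The other points move slowly.}
Let $C$ be an irreducible curve in the space $\cD$ of $\Pi_A$, on which every
end other than $y$ is constant. Consider the preimages of $\tau(y)$ that have
local degree $\deg(y)$ and are not in $A$. They form a nonempty finite
unramified cover of $C$. Passing to a component of this cover, we obtain a
section $x$. Let $\beta$ be the largest height of a section in $A\cup\{x\}$.

Apply Lemma~\ref{lem:disc} to $f$. We have $R(f)=\sum_br(b)h(b)$. The
segments from $\gamma$ to $0,1,\infty$ meet only at $\gamma$, so the values
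of $u^\nu_\gamma$ at these three points add up to at most
$\int m_\nu\,d\xi$. Summing over $t$ gives
\[
h(f)\le R(f)+h(f(0))+h(f(1))+h(f(\infty)).
\]
For any section $z$, the bound $u^\nu_\gamma(z)\le\int m_\nu\,d\xi$ gives
\[
d\,h(z)\le h(f(z))+h(f)+R(f).
\]
Take $z\in A\cup\{x\}$, so that $f(z)\in B$. Then
\[
d\beta\le2\bigl(s\,h(y)+ks\beta\bigr)+4\bigl(h(y)+\beta\bigr).
\]
Since $2ks+4\le d/2$, we conclude that
\begin{equation}\label{eq:slow}
\beta\le8(s+1)h(y)/d .
\end{equation}
In particular $y$ is nonconstant on $C$, since otherwise all of $B$ would be
constant. So no curve in $\cD$ has all of its ends constant. It follows that
the ends other than $y$ are independent functions on each component of $\cD$,
and we may use them to define slices.

\smallskip
\noindent{\bf The section $y$ meets $x$.}
Now let $C$ be such a slice, containing a generic realization, and pass to
the cover on which $x$ is defined. The inequality of Lemma~\ref{lem:euler}
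persists, because both sides are multiplied by the degree of the cover. A
point of $C$ at which $x=y$ realizes $\Pi_{A\cup\{y\}}$. Suppose that there
is no such point.

By genericity, $x$ is not identically equal to an end. Remove from $C$ the at
most $n\beta$ points at which $x$ meets an end. On the remaining curve
$C^\circ$, Lemma~\ref{lem:MW} applies to $y$ and
$S=(B\setminus\{y\})\cup\{x\}$. By Lemma~\ref{lem:euler},
\[
-\chi(C^\circ)\le(n-3)\bigl(h(y)+n\beta\bigr)+n\beta .
\]
At any place, suppose that $b_0\in S$ maximizes $(y|b)_\gamma$. Then
$(y|b)_\gamma\le(b|b_0)_\gamma$ for the other $b\in S$. Hence
\[
\max_{b\in S}\,(y|b)_\gamma\ge\sum_{b\in S}(y|b)_\gamma
-\sum_{\{b,b'\}\subseteq S}(b|b')_\gamma ,
\]
where the last sum is over pairs of distinct sections. The set $S$ has $n$
elements, each of height at most $\beta$. So the right side sums over $t$ to
at least $n\,h(y)-n(n-1)\beta$. Lemma~\ref{lem:MW} now gives
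\[
(n-2)h(y)-n(n-1)\beta\le(n-3)h(y)+n(n-2)\beta .
\]
Thus $h(y)\le2n^2\beta$. Since $h(y)>0$, inequality \eqref{eq:slow} gives
\[
d\le16n^2(s+1)\le230400\,k^2(s+1),
\]
contrary to the hypothesis. So $\Pi_{A\cup\{y\}}$ is realizable, and by
induction so is the core.
\end{proof}

\end{document}
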